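\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{assumption}{Assumption}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\cD}{\mathcal D}
\newcommand{\cP}{\mathcal P}
\newcommand{\cI}{\mathcal I}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\one}{\mathbf 1}
\newcommand{\post}[1]{\langle #1\rangle}
\def\hat{\widehat}

\begin{document}

\title{\bf The efficiency bound for covariate adjustment in randomized clinical trials with many covariates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
G-computation becomes biased when the number of covariates $p$ is not small relative to the sample size $n$. Many corrections exist, but it has not been known how precise a corrected estimator can be. In this article, we determine the efficiency bound for marginal treatment effects on a binary outcome when $p$ is proportional to $n$, so that the logistic working model cannot be estimated consistently. The bound is the classical semiparametric bound plus a weighted Bayes prediction risk. It applies to every estimator, at almost every coefficient vector under a strongly log-concave prior, and allows correlated, non-Gaussian covariates. Leave-one-out g-computation with posterior predictions attains it. This estimator exists under data separation and is exactly unbiased under arbitrary misspecification. At and near the working model, it is asymptotically normal, it is essentially the only efficient estimator with negligible bias, and its Wald test attains the power envelope. A variant adapts to unknown intercepts and signal strength. For Gaussian priors, a fixed-point equation gives the bound explicitly. We deduce the exact local minimax constant for Gaussian covariates and an events-per-variable ceiling on the gain from adjustment.
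\end{abstract}

\section{Introduction}

Baseline covariates that predict the outcome can sharpen the analysis of a randomized controlled trial (RCT). For binary outcomes, the usual tool is g-computation with a logistic working model. When the number of covariates $p$ is fixed, its theory is complete to first order. The estimator is consistent whether or not the model is right, and when the model is right it attains the semiparametric efficiency bound (Robins et al., 1994; Hahn, 1998).

Many trials fall outside this theory, and regulatory guidance singles out those in which $p$ is large relative to the sample size $n$ (FDA, 2023). Zhang et al.\ (2025) derived the first-order bias of g-computation with maximum likelihood and with Firth correction for fixed $p$. They constructed several debiased estimators and compared their precision by simulation. For growing $p$, debiased estimators have been developed for linear working models (Lei and Ding, 2021; Zhao et al., 2024; Lu et al., 2025; Gu et al., 2025) and for generalized linear models (Zhao et al., 2026). Alene et al.\ (2026) review and compare such methods. Bias can also be removed exactly, by predicting each subject's outcome from the other subjects (Aronow and Middleton, 2013; Wu and Gagnon-Bartsch, 2018).

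This literature has no benchmark for the variance. When $p/n$ does not vanish, the regression coefficients cannot be estimated consistently (see, e.g., Sur and Cand\`es, 2019), and one expects the classical bound to be out of reach. Wager et al.\ (2016) showed, for Gaussian linear models, that the variance of a regression-adjusted estimator is governed by its prediction error. Jiang et al.\ (2025) found variance inflation for cross-fitted doubly robust estimators in observational studies. These results describe particular estimators. They leave open whether a higher-order correction, or an entirely different construction, could do better. The closest lower bounds come from survey sampling. They concern exactly unbiased estimators, and require either independent outcomes (Godambe and Joshi, 1965) or linear estimators (Mukerjee and Sengupta, 1989).

In this article, we find the sharp bound and an estimator that attains it. The answer has a simple form: \emph{evaluate the classical bound at the posterior predictive probabilities, in place of the true outcome probabilities}. The lower bound assumes neither unbiasedness nor stability of the estimator. We also obtain a normal limit, a consistent variance estimator, a uniqueness theorem and the power envelope. To our knowledge, no such theory was available for this problem when $p$ is proportional to $n$.

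Section~\ref{sec:pre} sets up the model. Section~\ref{sec:gc} introduces the estimator and describes its predictions. Section~\ref{sec:bound} gives the lower bound, and Section~\ref{sec:method} shows that it is attained. Section~\ref{sec:app} applies the results to the pooled working model, and Section~\ref{sec:disc} discusses limitations. Appendix~\ref{app:main} contains the proofs, which rest on the auxiliary results in Appendix~\ref{app:aux}.

\section{Preliminaries}\label{sec:pre}

We observe i.i.d.\ data $D_i=(Y_i,A_i,W_i)$, $i=1,\dots,n$, with outcome $Y_i\in\{0,1\}$, arm $A_i\in\{1,\dots,k\}$ and covariates $W_i$. Let $\cP$ be the set of all laws under which $A$ is independent of $W$ and has fixed, known probabilities $\pi_a>0$. Write $\mu_a(P)=\E_P[Y\mid A=a]$. The estimand is $\tau(P)=\sum_a c_a\mu_a(P)$ for a fixed $c\ne0$. The risk difference corresponds to $c=(-1,1)$.

\subsection{Covariate adjustment in RCTs}

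For prediction functions $f=(f_1,\dots,f_k)$ with values in $[0,1]$, let
\[
\psi(D;f)=\sum_a c_a\Big[f_a(W)+\frac{\one\{A=a\}}{\pi_a}\{Y-f_a(W)\}\Big].
\]
Randomization gives
\begin{equation}\label{eq:unb}
\E_P[\psi(D;f)]=\tau(P)\qquad\text{for every $f$ and every }P\in\cP .
\end{equation}
For random variables $r=(r_1,\dots,r_k)$ in $[0,1]$, define
\begin{equation}\label{eq:calV}
\mathcal V(r)=\Var\Big(\sum_a c_ar_a\Big)+\sum_a\frac{c_a^2}{\pi_a}\E[r_a(1-r_a)].
\end{equation}
The classical efficiency bound is $\mathcal V$ evaluated at $r_a=\E[Y\mid W,A=a]$. The asymptotic variance of the unadjusted estimator is $\mathcal V$ evaluated at $r_a=\mu_a$.

\subsection{A working model with many covariates}

Let $m(x)=1/(1+e^{-x})$. Under the law $P_\beta\in\cP$, the covariates have law $F$ and
\[
P_\beta(Y=1\mid W,A=a)=m(u_a),\qquad u_a=\alpha_a(W)+X_a^\top\beta ,
\]
where $X_a=X_a(W)\in\R^p$. A pooled model has $X_1=\dots=X_k$. In a stratified model, the $X_a$ occupy disjoint coordinates. The term $\alpha_a(W)$ holds the intercepts and a few strong predictors. We treat it as known until Section~\ref{sec:adapt}, which only strengthens the lower bound. All limits are taken as $n\to\infty$, and $F$, $p$ and $X_a$ may depend on $n$.

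\begin{assumption}\label{as:X}
For a constant $K$, we have $p\le Kn$, and the stacked vector $X=(X_1^\top,\dots,X_k^\top)^\top$ satisfies
\[
\E[XX^\top]\preceq KI,\qquad \Var(X^\top MX)\le K\|M\|_F^2\quad\text{for every matrix }M .
\]
The law of $\alpha(W)\in\R^k$ does not depend on $n$, and $\E e^{|\alpha(W)|}<\infty$.
\end{assumption}

Conditions of this kind on quadratic forms are familiar in random matrix theory (Bai and Zhou, 2008). They hold for bounded linear transformations of independent centered variables with bounded fourth moments, including binary ones. They also hold for centered laws with a bounded Poincar\'e constant.

No bound above the classical one can hold at every $\beta$, because an analyst who happens to guess $\beta$ attains the classical bound. As in Le Cam's (1953) treatment of superefficiency, we show that such luck is confined to a negligible set. We measure sets by a prior $\Pi$.

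\begin{assumption}\label{as:Pi}
The prior $\Pi$ has mean zero and density proportional to $\exp\{-n|\beta|^2/2-\varphi(\beta)\}$, where $\varphi:\R^p\to(-\infty,\infty]$ is convex.
\end{assumption}

The main example is $N(0,I/n)$. Other Gaussian priors are covered by transforming the $X_a$. The scaling keeps the total prognostic strength bounded. Both assumptions are in force throughout. We write $o_\Pi(1)$ for a function of $\beta$ that tends to zero in $\Pi$-probability, and $\PP$ for the joint law of $\beta\sim\Pi$ and i.i.d.\ data from $P_\beta$.

An analysis of an RCT must tolerate misspecification. A \emph{local model} is a sequence of measurable maps $\beta\mapsto Q_\beta\in\cP$ with
\[
\sup_{n,\beta}\ \sqrt n\,\big\|dQ_\beta/dP_\beta-1\big\|_{L^4(P_\beta)}<\infty .
\]
The working model $Q_\beta=P_\beta$ is one example. We also use the neighborhoods
\[
\mathcal N(Q,L)=\{P\in\cP:\ |dP/dQ-1|\le L/\sqrt n\}.
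\]

\section{G-computation with Posterior Predictions}\label{sec:gc}

For a data set $\cD$, let $\post{\cdot}$ denote expectation under the posterior of $\beta$, and let $\hat\beta=\post\beta$. The posterior predictive probability is
\[
\hat m_a(W;\cD)=\post{m(\alpha_a(W)+X_a(W)^\top\beta)}.
\]
It does not involve $F$, and it is well defined under data separation. With $\cD_{-i}$ the sample without subject $i$, set
\begin{equation}\label{eq:est}
\psi_i=\psi\big(D_i;\hat m(\cdot\,;\cD_{-i})\big),\qquad
\hat\tau=\frac1n\sum_{i=1}^n\psi_i,\qquad
\hat V=\frac1n\sum_{i=1}^n(\psi_i-\hat\tau)^2 .
\end{equation}
This is the leave-one-out estimator of Wu and Gagnon-Bartsch (2018) with a particular choice of predictions. It adds a weighted mean of leave-one-out residuals to the g-computation average.

\begin{lemma}\label{lem:unb}
For every $P\in\cP$, $\E_P\hat\tau=\tau(P)$. If $P$ has covariate law $F$, then $\Var_P(\hat\tau)\le C/n$, whatever its outcome model. The constant $C$ depends only on $K$, $\pi$ and $c$.
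\end{lemma}

To describe the predictions, take a new subject and put $\omega_a=\alpha_a(W)+X_a^\top\hat\beta$. Consider the $k\times k$ matrices
\[
\E_\PP[(u-\alpha)(u-\alpha)^\top]\qquad\text{and}\qquad\E_\PP[(u-\omega)(u-\omega)^\top],
\]
where $\hat\beta$ is based on $n$ observations. They are bounded. We assume that they converge, as they always do along subsequences, and call the limits $\Gamma$ and $S$. Note that $0\preceq S\preceq\Gamma$. Define the \emph{limit model} by
\[
\omega^*=\alpha^*+N(0,\Gamma-S),\qquad u^*=\omega^*+N(0,S),\qquad \Pr(Y=1\mid\omega^*,u^*,A=a)=m(u^*_a).
\]
Here $\alpha^*$ has the law of $\alpha(W)$, and $\alpha^*$, $A$ and the two Gaussian vectors are independent. Let $\bar m_a(x)=\E\, m(x+\sqrt{S_{aa}}\,\zeta)$ with $\zeta\sim N(0,1)$.

\begin{proposition}\label{prop:cav}
Let $\cD$ consist of $N$ observations, $N/n\to1$. The following laws converge weakly in $\PP$-probability.
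\begin{enumerate}
\item[(a)] The law of $u-\omega$ given $(\cD,W)$ converges to $N(0,S)$. In particular, $\hat m_a(W;\cD)-\bar m_a(\omega_a)\to0$ in probability.
\item[(b)] The law of $(u,\omega)$ given $(\beta,\cD)$ converges to that of $(u^*,\omega^*)$.
\end{enumerate}
\end{proposition}

For a Gaussian prior, $S$ can be computed. Let $\Sigma_{ab}=\E[X_aX_b^\top]$. For $0<s\le\Gamma_{aa}$, write $\bar m(x;s)=\E\,m(x+\sqrt s\,\zeta)$ and
\[
\cI_a(s)=\E\left[\frac{\{\partial_x\bar m(x;s)\}^2}{\bar m(x;s)\{1-\bar m(x;s)\}}\right],\qquad x=\alpha_a^*+N(0,\Gamma_{aa}-s).
\]

\begin{proposition}\label{prop:fp}
Let $\Pi=N(0,I/n)$ and $\Gamma_{aa}>0$ for all $a$. Then $S$ is the unique matrix with $0<S_{aa}\le\Gamma_{aa}$ such that, for all $a,b$,
\begin{equation}\label{eq:fp}
S_{ab}=\lim_{n\to\infty}\frac1n\tr\Big[\Sigma_{ab}\Big\{I+\sum_j\pi_j\,\cI_j(S_{jj})\,\Sigma_{jj}\Big\}^{-1}\Big].
\end{equation}
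\end{proposition}

Appendices~\ref{app:unb}--\ref{app:fp} prove these three statements. The propositions are of the kind given by the cavity method. For one arm and i.i.d.\ design entries, \eqref{eq:fp} is the equation of Barbier et al.\ (2019). S\'aenz and Sur (2026) study related log-concave posteriors for Gaussian designs. We give direct proofs under Assumption~\ref{as:X}.

\section{Efficiency Characterization}\label{sec:bound}

Define, with $\mathcal V$ as in \eqref{eq:calV},
\begin{equation}\label{eq:V}
V=\mathcal V\big(\bar m_1(\omega_1^*),\dots,\bar m_k(\omega_k^*)\big).
\end{equation}
Our main result shows that $V$ is a lower bound for every estimator.

\begin{theorem}\label{thm:lower}
Let $Q$ be a local model, let $L_n\to\infty$ arbitrarily slowly, and let $T_n$ be any sequence of estimators. For every $\eta>0$,
\[
\Pi\Big\{\beta:\ \sup_{P\in\mathcal N(Q_\beta,L_n)}n\,\E_P\big[\{T_n-\tau(P)\}^2\big]\le V-\eta\Big\}\longrightarrow0 .
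\]
\end{theorem}

\noindent Appendix~\ref{app:lower} contains the proof. The probability is an outer probability if the set is not measurable. The estimator may use knowledge of $F$, $\alpha$ and $\Pi$.

Let $V_{\rm cl}=\mathcal V(m(u^*))$ be the classical bound and $V_{\rm un}$ the unadjusted variance. With prediction errors $e_a=m(u_a^*)-\bar m_a(\omega_a^*)$, the law of total variance gives
\begin{align}
V-V_{\rm cl}&=\sum_a\pi_a\,\E\Big[\Big(\frac{c_ae_a}{\pi_a}-\sum_bc_be_b\Big)^2\Big],\label{eq:gap}\\
V_{\rm un}-V&=\sum_a\pi_a\Var\Big(\frac{c_a\bar m_a(\omega_a^*)}{\pi_a}-\sum_bc_b\bar m_b(\omega_b^*)\Big).\label{eq:gain}
\end{align}
For the risk difference under 1:1 allocation, $V=V_{\rm cl}+\E[(e_1+e_2)^2]$. No bias correction, of any order, can remove this term.

The classical least favorable submodel yields only $V_{\rm cl}$, so we need a different one. Because $\beta$ is unknown, the data reveal a perturbation of $P_\beta$ only through its posterior average. By Proposition~\ref{prop:cav}, this average is a Gaussian convolution. We undo the convolution approximately. The result is a submodel whose score, tested against any statistic, acts like the error of $\hat\tau$.

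\begin{proposition}\label{prop:key}
Let $\eta>0$. Every subsequence has a further subsequence along which the following holds. For each local model $Q$, there are uniformly bounded functions $h_\beta$ such that $dQ_{\beta,t}=(1+th_\beta/\sqrt n)\,dQ_\beta$ is a local model for every fixed $t$ and large $n$, and
\[
\tau(Q_{\beta,t})=\tau(Q_\beta)+t\,d_\beta/\sqrt n,
\]
where $d_\beta$ is uniformly bounded and $|d_\beta-V|\le\eta+o_\Pi(1)$. Put
\[
H_t=\frac1{\sqrt n}\sum_{i=1}^n\frac{h_\beta(D_i)}{1+th_\beta(D_i)/\sqrt n},\qquad \Xi_t=\sqrt n\{\hat\tau-\tau(Q_{\beta,t})\}.
\]
Let $B=B_n$ be sets with $\liminf\Pi(B)>0$. Let $\E_t$ refer to $\beta\sim\Pi(\cdot\mid B)$ and data from $Q_{\beta,t}$. Then for each fixed $t$, uniformly over square-integrable statistics $T=T(D_1,\dots,D_n)$,
\begin{equation}\label{eq:key}
\big|\E_t[T(H_t-\Xi_t)]\big|\le\{\eta+o(1)\}\,\{\E_t\Var(T\mid\beta)\}^{1/2}.
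\end{equation}
\end{proposition}

The difficulty is that the $n$ deconvolution errors are dependent, while $T$ is arbitrary. The proof, in Appendix~\ref{app:key}, adds $\varepsilon n$ fictitious subjects and symmetrizes $T$. This makes any statistic stable and reduces the problem to a single subject.

\section{Methodology: Attaining the Bound}\label{sec:method}

We first treat $\hat\tau$, and then remove the need to know $\alpha$ and the scale of the prior. Throughout, $\Phi$ is the standard normal distribution function.

\subsection{Estimation and inference}

\begin{theorem}\label{thm:attain}
Under every local model $Q$, $n\Var_{Q_\beta}(\hat\tau)=V+o_\Pi(1)$, $\hat V\to V$ in probability, and
\[
\sup_x\Big|Q_\beta\big\{\sqrt n\,(\hat\tau-\tau(Q_\beta))\le x\,\hat V^{1/2}\big\}-\Phi(x)\Big|=o_\Pi(1).
\]
\end{theorem}

\noindent The proof is in Appendix~\ref{app:attain}. No degrees-of-freedom or leverage correction to $\hat V$ is needed. Since $c$ is arbitrary, the estimators of $\mu_1,\dots,\mu_k$ are jointly normal, and the delta method gives intervals for risk ratios.

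The next theorem settles the choice among bias-reduced estimators, and identifies the greatest power that a valid test can have.

\begin{theorem}\label{thm:unique}
\begin{enumerate}
\item[(a)] Suppose that $\sqrt n\{\E_{Q_\beta}T_n-\tau(Q_\beta)\}=o_\Pi(1)$ under every local model. Then, under each local model for which the left side below is bounded in $\Pi$-probability,
\[
n\,\E_{Q_\beta}[\{T_n-\tau(Q_\beta)\}^2]=V+n\,\E_{Q_\beta}[(T_n-\hat\tau)^2]+o_\Pi(1).
\]
\item[(b)] Suppose that a lower confidence bound $T_n$ satisfies $Q_\beta\{T_n>\tau(Q_\beta)\}\le\Phi(-z)+o_\Pi(1)$ under every local model. Then, under every local model and for every $x>0$,
\[
Q_\beta\{T_n>\tau(Q_\beta)-x/\sqrt n\}\le\Phi(x/\sqrt V-z)+o_\Pi(1).
\]
The Wald bound $\hat\tau-z(\hat V/n)^{1/2}$ attains equality.
\end{enumerate}
\end{theorem}

\noindent The proof is in Appendix~\ref{app:unique}. By part (a), an estimator with negligible bias is efficient exactly when it agrees with $\hat\tau$ to order $o(n^{-1/2})$ in mean square.

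\subsection{Unknown intercepts and signal strength}\label{sec:adapt}

Let $\alpha_a(W)=\theta^\top Z_a(W)$, where $\theta$ is fixed and of fixed dimension and $\E|Z_a|^2\le K$. Suppose that the analyst knows neither $\theta$ nor the scale of $\Pi$. The analyst takes the coefficient vector to be $\lambda\beta$ with $\beta\sim\Pi$, and gives $(\theta,\lambda)$ any fixed, positive, continuous prior density. The true value of $\lambda$ is 1. Let $f(\cdot\,;\cD)$ be the resulting predictive probabilities.

Put $\ell=\lceil n^{2/3}\rceil$. For each $j$ with $n-2\ell\le j<n-\ell$, average $f(\cdot\,;\cD)$ over all subsets $\cD\subset\cD_{-i}$ of size $j$, and then average over $j$. Using this prediction for subject $i$ in \eqref{eq:est} defines $\hat\tau_{\rm ad}$ and $\hat V_{\rm ad}$.

\begin{theorem}\label{thm:adapt}
The estimator $\hat\tau_{\rm ad}$ is unbiased for every $P\in\cP$, and $n\Var_{P_\beta}(\hat\tau_{\rm ad})=V+o_\Pi(1)$. Under every local model, $\sqrt n(\hat\tau_{\rm ad}-\hat\tau)\to0$ and $\hat V_{\rm ad}\to V$ in probability.
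\end{theorem}

\noindent The proof is in Appendix~\ref{app:adapt}. It follows that the Wald interval based on $\hat\tau_{\rm ad}$ has the same asymptotic coverage and power as that based on $\hat\tau$.

\section{Application}\label{sec:app}

Consider the pooled model with main effects,
\[
\Pr(Y=1\mid W,A=a)=m(\alpha_a+W^\top b),\qquad \E[WW^\top]=I_p,\qquad p/n\to\kappa\in(0,\infty),
\]
with constant $\alpha_a$. Denote its law by $P^b$. Take $b\sim N(0,\gamma^2I/p)$ with $\gamma>0$, which corresponds to $X_a=\gamma\sqrt{n/p}\,W$ and $\Pi=N(0,I/n)$. Let $\mu_a$ be the limiting response rates.

\begin{corollary}\label{cor}
\begin{enumerate}
\item[(a)] Every entry of $S$ equals the unique solution $s\in(0,\gamma^2)$ of
\[
\frac1s=\frac1{\gamma^2}+\frac1\kappa\sum_a\pi_a\cI_a(s).
\]
For the risk difference, $V_{\rm cl}<V<V_{\rm un}$.
\item[(b)] If $W\sim N(0,I_p)$, then
\[
\lim_{L\to\infty}\liminf_{n\to\infty}\ \inf_{T}\ \sup_{|b|=\gamma}\ \sup_{P\in\mathcal N(P^b,L)}n\,\E_P[\{T-\tau(P)\}^2]=V .
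\]
For each fixed $L$, the maximal risk of $\hat\tau$ converges to $V$.
\item[(c)] With $\mathrm{EPV}=\kappa^{-1}\sum_a\pi_a\mu_a(1-\mu_a)$,
\[
V_{\rm un}-V\le\frac{\gamma^2\,\mathrm{EPV}}{1+\gamma^2\,\mathrm{EPV}}\,(V_{\rm un}-V_{\rm cl}).
\]
\end{enumerate}
\end{corollary}

\noindent The proof is in Appendix~\ref{app:cor}. The statement of (b) involves no prior. In (c), $\mathrm{EPV}$ is at most the expected number of events per variable, and is close to it for rare events.

As an illustration, take the signal strength and response rates of Experiment I in Zhang et al.\ (2025): $\gamma=\log5$ and $(\mu_1,\mu_2)=(0.25,0.60)$, with 1:1 allocation. At the ratio $p/n=10/60$, part (c) says that asymptotically no method realizes more than 77\% of the variance reduction promised by classical theory. At $p/n=10/180$, the ceiling is 91\%.

\section{Discussion}\label{sec:disc}

We have identified the smallest asymptotic variance and the greatest local power that covariate adjustment can deliver when a logistic working model has $p$ proportional to $n$. The excess over the classical bound is a Bayes prediction risk. Exact unbiasedness adds no first-order cost.

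The results have limitations. Like classical local efficiency, optimality holds at and near the working model. Under arbitrary misspecification of the outcome model, $\hat\tau$ remains unbiased and root-$n$ consistent, but we have not proved that its Wald interval is valid there. Assumption~\ref{as:Pi} describes dense signals and excludes spike-and-slab priors. Assumption~\ref{as:X} excludes a factor with very many rare levels. Finally, we consider only simple randomization, and we do not study finite-sample performance or the Monte Carlo error of computing the predictions.

\section*{References}
{\small\parindent0pt\parskip3pt
Alene, M., Van Lancker, K., and Vansteelandt, S. (2026). On the use of G-computation in small randomized controlled trials with many covariates. arXiv:2609.37630.

Aronow, P. M. and Middleton, J. A. (2013). A class of unbiased estimators of the average treatment effect in randomized experiments. \emph{J. Causal Inference} 1, 135--154.

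Bai, Z. and Zhou, W. (2008). Large sample covariance matrices without independence structures in columns. \emph{Statist. Sinica} 18, 425--442.

Barbier, J., Krzakala, F., Macris, N., Miolane, L., and Zdeborov\'a, L. (2019). Optimal errors and phase transitions in high-dimensional generalized linear models. \emph{PNAS} 116, 5451--5460.

Brascamp, H. J. and Lieb, E. H. (1976). On extensions of the Brunn--Minkowski and Pr\'ekopa--Leindler theorems. \emph{J. Funct. Anal.} 22, 366--389.

Courtade, T. A., Fathi, M., and Pananjady, A. (2019). Existence of Stein kernels under a spectral gap, and discrepancy bounds. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 55, 777--790.

FDA (2023). \emph{Adjusting for Covariates in Randomized Clinical Trials for Drugs and Biological Products.}

Gill, R. D. and Levit, B. Y. (1995). Applications of the van Trees inequality: a Bayesian Cram\'er--Rao bound. \emph{Bernoulli} 1, 59--79.

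Godambe, V. P. and Joshi, V. M. (1965). Admissibility and Bayes estimation in sampling finite populations. I. \emph{Ann. Math. Statist.} 36, 1707--1722.

Gu, Y., Liu, L., and Ma, W. (2025). Assumption-lean covariate adjustment under covariate adaptive randomization when $p=o(n)$. arXiv:2512.20046.

Hahn, J. (1998). On the role of the propensity score in efficient semiparametric estimation of average treatment effects. \emph{Econometrica} 66, 315--331.

Hoeffding, W. (1948). A class of statistics with asymptotically normal distribution. \emph{Ann. Math. Statist.} 19, 293--325.

Jiang, K., Mukherjee, R., Sen, S., and Sur, P. (2025). A new central limit theorem for the augmented IPW estimator: variance inflation, cross-fit covariance and beyond. \emph{Ann. Statist.} 53.

Le Cam, L. (1953). On some asymptotic properties of maximum likelihood estimates and related Bayes' estimates. \emph{Univ. California Publ. Statist.} 1, 277--330.

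Lei, L. and Ding, P. (2021). Regression adjustment in completely randomized experiments with a diverging number of covariates. \emph{Biometrika} 108, 815--828.

Lu, X., Yang, F., and Wang, Y. (2025). Debiased regression adjustment in completely randomized experiments with moderately high-dimensional covariates. \emph{Ann. Statist.} 53.

Mukerjee, R. and Sengupta, S. (1989). Optimal estimation of finite population total under a general correlated model. \emph{Biometrika} 76, 789--794.

Robins, J. M., Rotnitzky, A., and Zhao, L. P. (1994). Estimation of regression coefficients when some regressors are not always observed. \emph{JASA} 89, 846--866.

S\'aenz, M. and Sur, P. (2026). Characterizing finite-dimensional posterior marginals in high-dimensional GLMs via leave-one-out. arXiv:2601.00091.

Sur, P. and Cand\`es, E. J. (2019). A modern maximum-likelihood theory for high-dimensional logistic regression. \emph{PNAS} 116, 14516--14525.

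Wager, S., Du, W., Taylor, J., and Tibshirani, R. J. (2016). High-dimensional regression adjustments in randomized experiments. \emph{PNAS} 113, 12673--12678.

Wu, E. and Gagnon-Bartsch, J. A. (2018). The LOOP estimator: adjusting for covariates in randomized experiments. \emph{Evaluation Review} 42, 458--488.

Yang, Y. and Barron, A. (1999). Information-theoretic determination of minimax rates of convergence. \emph{Ann. Statist.} 27, 1564--1599.

Yates, R. D. (1995). A framework for uplink power control in cellular radio systems. \emph{IEEE J. Sel. Areas Commun.} 13, 1341--1347.

Zhang, X., Liu, L., and Chu, H. (2025). Bias reduction in g-computation for covariate adjustment in randomized clinical trials. arXiv:2509.07369.

Zhao, S., Wang, X., Liu, L., and Zhang, X. (2024). Covariate adjustment in randomized experiments motivated by higher-order influence functions. arXiv:2411.08491.

Zhao, S., Wang, X., Ren, Y., Zhao, H., Lu, H., and Liu, L. (2026). Adjusting for many covariates in randomized clinical trials with GLMs: bias reduction by jackknife and practical guidance. arXiv:2609.13736.
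\par}

\appendix

\section{Main Proofs}\label{app:main}

Constants $C$ do not depend on $n$. We write $\Omega$ for the posterior covariance matrix, $\Cov_\cD$ for posterior covariance, $w=\beta-\hat\beta$, and $L_y(x)=m(x)^y\{1-m(x)\}^{1-y}$. Unmarked expectations refer to $\PP$ or to the limit model, and $\E_W$ averages over a new $W\sim F$.

\paragraph{Other sample sizes.} We use samples of size $N$ with $N/n\to\rho\in[1,2]$, keeping the same prior. Let $S^{(N)}=\E[(u-\omega)(u-\omega)^\top]$ for such a sample. The posterior mean is a martingale. So one more observation reduces $\E\Omega$ by $\E[\Delta\Delta^\top]$, where $\Delta$ is the change in $\hat\beta$. By Lemma~\ref{lem:tr}(b), this matrix has trace at most $C/n$. Hence
\begin{equation}\label{eq:Scont}
\|S^{(N)}-S^{(n)}\|\le C|N-n|/n .
\end{equation}
Passing to a subsequence, let $S^{(N)}\to S^\rho$. Define the limit model and $V^\rho$ with $S^\rho$ in place of $S$. Then $S^1=S$, and $V^\rho\to V$ as $\rho\to1$, uniformly in the choice of subsequence.

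\paragraph{Other laws.} Given a local model $Q$ and sets $B$ with $\liminf\Pi(B)>0$, let $\QQ$ be the law of $\beta\sim\Pi(\cdot\mid B)$ and i.i.d.\ data from $Q_\beta$. Let $\epsilon_i=(dQ_\beta/dP_\beta)(D_i)-1$. It has mean zero under $P_\beta$, so $\E[(1+\epsilon_i)^4\mid\beta]\le1+C/n$. Therefore $d\QQ/d\PP$ is bounded in $L^4(\PP)$ for $O(n)$ observations, and convergence in $\PP$-probability implies convergence in $\QQ$-probability.

To show that $g_n(\beta)=v+o_\Pi(1)$, it suffices to show that $\E[g_n\mid B]\to v$ for all such sets $B$, along any subsequence. Indeed, one may take $B=\{g_n>v+\eta\}$ or $B=\{g_n<v-\eta\}$.

\subsection{Proof of Lemma~\ref{lem:unb}}\label{app:unb}

For a sample of size $N$ from $P$, let $\xi_i=\psi_i-\tau(P)$. By \eqref{eq:unb}, $\E_P[\xi_i\mid\cD_{-i}]=0$, which gives unbiasedness. For $i=1,2$, let $\xi_i^0$ be $\xi_i$ with predictions computed from $D_3,\dots,D_N$ only. The products $\xi_1^0\xi_2$, $\xi_1\xi_2^0$ and $\xi_1^0\xi_2^0$ have mean zero. Thus
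\begin{equation}\label{eq:var}
\frac1N\E_P\Big[\Big(\sum_i\xi_i\Big)^2\Big]=\E_P[\xi_1^2]+(N-1)\,\E_P[(\xi_1-\xi_1^0)(\xi_2-\xi_2^0)].
\end{equation}
The difference $\xi_1-\xi_1^0$ is a bounded linear combination of the changes in $\hat m_a(W_1)$ caused by $D_2$. By Lemma~\ref{lem:tr}(b) and \eqref{eq:mom}, whenever the covariate law is $F$,
\begin{equation}\label{eq:stab}
\E_P[(\xi_1-\xi_1^0)^4]\le C/n^2 .
\end{equation}
Hence \eqref{eq:var} is bounded. \qed

\subsection{Proof of Proposition~\ref{prop:cav}}

We prove it for any $\rho\in[1,2]$, writing $S$ for $S^\rho$.

(a) Fix $\vartheta\in\R^k$. Let $x=\sum_a\vartheta_aX_a$, $\sigma^2=\tr(\E[xx^\top]\Omega)$ and $\chi(t)=\post{e^{itx^\top w}}$. Lemma~\ref{lem:stein} gives $\chi'(t)=-t\sigma^2\chi(t)+r(t)$, with $\E_W|r(t)|\le C/\sqrt n$ for $t\in[0,1]$. Solving this equation,
\begin{equation}\label{eq:cf}
\E_W\big|\post{e^{i\vartheta^\top(u-\omega)}}-e^{-\sigma^2/2}\big|\le C/\sqrt n .
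\end{equation}
By Lemma~\ref{lem:conc}, $\sigma^2\to\vartheta^\top S\vartheta$ in probability. This proves (a).

(b) The function $\beta\mapsto\E_We^{i\vartheta^\top u}$ is $C$-Lipschitz. By \eqref{eq:poin}, its variance under $\Pi$ is $O(1/n)$. By \eqref{eq:cf} for the empty data set, its mean tends to $\E e^{i\vartheta^\top u^*}$. Thus
\begin{equation}\label{eq:uq}
\E_We^{i\vartheta^\top u}=\E e^{i\vartheta^\top u^*}+o_\Pi(1).
\end{equation}
Let $\Lambda(\beta,\cD)$ be any sequence of functions bounded by 1. Lemma~\ref{lem:tr}(a) and part (a) give
\[
\E\big[\Lambda e^{i\vartheta^\top\omega+i\vartheta'^\top(u-\omega)}\big]=\E\big[\post\Lambda e^{i\vartheta^\top\omega}\big]\,e^{-\vartheta'^\top S\vartheta'/2}+o(1).
\]
Taking $\vartheta'=\vartheta$ and using \eqref{eq:uq} shows that $\E[\post\Lambda e^{i\vartheta^\top\omega}]=\E\Lambda\cdot\E e^{i\vartheta^\top\omega^*}+o(1)$. So the left side equals $\E\Lambda$ times the characteristic function of $(\omega^*,u^*-\omega^*)$, up to $o(1)$. Since $\Lambda$ is arbitrary, the conditional characteristic function given $(\beta,\cD)$ converges in $L^1$. \qed

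\subsection{Proof of Proposition~\ref{prop:fp}}\label{app:fp}

Let $J$ be a deterministic matrix of bounded operator norm, and write $x_i=X_{A_i}(W_i)$ and $r_i=Y_i-m(u_{i,A_i})$. Integration by parts under the posterior given all $n$ observations yields
\[
\Big\langle\Big(n\beta-\sum_ix_ir_i\Big)^\top Jw\Big\rangle=\tr J .
\]
Take expectations. The residual $r_n$ has mean zero given $(\beta,\cD_{-n},W_n,A_n)$. Hence
\begin{equation}\label{eq:ibp}
n^{-1}\tr J=\E\tr(J\Omega)+\E[r_n\,x_n^\top J\Delta],
\end{equation}
where $\Delta$ is the change in $\hat\beta$ caused by $D_n$.

From now on, posterior quantities refer to $\cD_{-n}$. This changes the first term in \eqref{eq:ibp} by $O(1/n)$. On $\{A_n=a\}$, abbreviate $L=L_{Y_n}(u_{n,a})$. By Lemma~\ref{lem:stein},
\[
x_n^\top J\Delta=\frac{\post{(x_n^\top Jw)L}}{\post L}=\tr(\Omega\Sigma_{aa}J)\,g+o_\PP(1),\qquad g=\frac{\post{L'}}{\post L}=\E[r_n\mid D_1,\dots,D_n].
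\]
Here we used $\PP(\post L<\eta)\le2\eta$. The left side is bounded by $C|x_n|^2/n$, so the error also vanishes in $L^1$. By Proposition~\ref{prop:cav}, $\E[g^2\mid\cD_{-n},A_n=a]\to\cI_a(S_{aa})$ in probability. For $s\in\R^k$, put $R(s)=\{I+\sum_a\pi_a\cI_a(s_a)\Sigma_{aa}\}^{-1}$. With $s_a=S_{aa}$, equation \eqref{eq:ibp} becomes
\[
n^{-1}\tr J=\tr\{\E[\Omega]\,R(s)^{-1}J\}+o(1).
\]
The choice $J=R(s)\Sigma_{ab}$ gives \eqref{eq:fp}. Since $\cI_a\le1/4$, we have $R(s)\succeq I/(1+K/4)$, so $S_{aa}>0$.

For uniqueness we use a scaling argument as in Yates (1995). Let $s\neq s'$ be the diagonals of two solutions. Exchanging them if necessary, $q=\max_as'_a/s_a>1$. Lemma~\ref{lem:I} gives $\cI_a(s'_a)\ge\cI_a(s_a)/q$ for every $a$. Consequently
\[
R(s')\preceq q'R(s),\qquad q'=\frac{1+K/4}{1+K/(4q)}<q .
\]
Then \eqref{eq:fp} gives $s'_a\le q's_a$ for all $a$, a contradiction. The diagonal determines the other entries. \qed

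\subsection{Variance of the leave-one-out estimator}

\begin{lemma}\label{lem:var}
Let $N/n\to\rho\in[1,2]$ and $\xi_i=\psi_i-\tau(Q_\beta)$. Then $N^{-1}\E_\QQ[(\sum_{i\le N}\xi_i)^2]\to V^\rho$, and $N^{-1}\sum_{i\le N}\xi_i^2\to V^\rho$ in $\QQ$-probability.
\end{lemma}

\begin{proof}
Let $\cD=(D_3,\dots,D_N)$. In the limit model, put $\tau^*=\sum_ac_a\E\,m(u_a^*)$ and
\[
\psi^*=\sum_ac_a\Big[\bar m_a(\omega_a^*)+\frac{\one\{A=a\}}{\pi_a}\{Y-\bar m_a(\omega_a^*)\}\Big]-\tau^* .
\]
Then $\E[\psi^{*2}]=V^\rho$. By Proposition~\ref{prop:cav}, $\tau(Q_\beta)\to\tau^*$ and $\E_\QQ[(\xi_1^0)^2\mid\beta,\cD]\to V^\rho$ in probability. The $\xi_i$ are bounded, and $\xi_1^0,\xi_2^0$ are independent given $(\beta,\cD)$. With \eqref{eq:stab}, this gives $\E_\QQ[\xi_1^2]\to V^\rho$ and $\E_\QQ[\xi_1^2\xi_2^2]\to(V^\rho)^2$. The second claim follows.

By \eqref{eq:var}, it remains to show that $\E_\QQ U\to0$, where $U=n(\xi_1-\xi_1^0)(\xi_2-\xi_2^0)$. By \eqref{eq:stab}, $U$ is bounded in $L^2(\PP)$. Let $\Lambda$ be the density of $(\beta,\cD)$ under $\QQ$ with respect to $\PP$. Then $\E_\QQ U=\E[\Lambda U]+o(1)$, because $\Lambda\{(1+\epsilon_1)(1+\epsilon_2)-1\}\to0$ in $L^2(\PP)$.

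For $i=1,2$, write $m_i=m(u_{i,A_i})$, $\hat m_i=\post{m_i}$ and $v_i=\hat m_i(1-\hat m_i)$. By Bayes' rule, adding $D_2$ changes $\hat m_a(W_1)$ by exactly $\Cov_\cD\{m(u_{1,a}),m_2\}(Y_2-\hat m_2)/v_2$. Therefore
\[
U=G\,\frac{(Y_1-\hat m_1)(Y_2-\hat m_2)}{v_1v_2},
\]
where $G$ is a function of $(\cD,W_1,A_1,W_2,A_2)$ and $|G|\le|U|$. Let $E=\{v_1,v_2\ge\eta\}$. Integrating first over $Y_1,Y_2$ and then over $\beta$,
\[
|\E[\Lambda U\one_E]|\le\eta^{-2}\,\E\big[|G|\,\big|\Cov_\cD\{m_2,\Lambda(m_1-\hat m_1)\}\big|\big]\le C\eta^{-2}n^{-1/2}.
\]
The last step is Lemma~\ref{lem:tr}(a), applied in the variable $W_2$. By H\"older's inequality, $|\E[\Lambda U\one_{E^c}]|\le C\,\PP(E^c)^{1/4}$. Finally, $\limsup_n\PP(E^c)\to0$ as $\eta\to0$, by Proposition~\ref{prop:cav}.
\end{proof}

The same estimates show that $\E_t[\Xi_t^2]$ is bounded uniformly over $t$ in a compact set. So is $\E_t[H_t^2]$. This justifies the limits taken below inside integrals over $t$.

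\subsection{Proof of Proposition~\ref{prop:key}}\label{app:key}

Fix $\varepsilon\in(0,1)$, put $\rho=1+\varepsilon$ and $N=\lceil\rho n\rceil$, and work with the limit model for $S^\rho$.

\paragraph{Step 1: the direction.} Let $\mathcal T$ be the linear space of functions
\[
h(u,a,y)=h_0(u)-\E h_0(u^*)+\{y-m(u_a)\}h_a(u),
\]
with $h_0,\dots,h_k$ bounded and Lipschitz. Write $\bar h(\omega^*,A,Y)=\E[h(u^*,A,Y)\mid\omega^*,A,Y]$. We claim that $\psi^*$ lies in the $L^2$-closure of $\{\bar h:h\in\mathcal T\}$.

We use the following completeness property. If $g(\omega^*)$ is integrable and $\E[g(\omega^*)\mid u^*]=0$, then $g(\omega^*)=0$ almost surely. Indeed, for all $\vartheta$,
\[
0=\E[g(\omega^*)e^{i\vartheta^\top u^*}]=\E[g(\omega^*)e^{i\vartheta^\top\omega^*}]\,e^{-\vartheta^\top S^\rho\vartheta/2}.
\]
Let $f(\omega^*,A,Y)\in L^2$ be orthogonal to every $\bar h$, so that $\E[fh]=0$ for all $h\in\mathcal T$. Each $f(\omega^*,a,y)$ is integrable. This follows from the Cauchy--Schwarz inequality, since Jensen's inequality gives $\E[1/\Pr(Y=y\mid\omega^*,A=a)]\le\E[1/L_y(u_a^*)]<\infty$.

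Varying $h_a$ gives $\E[f(\omega^*,a,1)-f(\omega^*,a,0)\mid u^*]=0$. By completeness, $f$ does not depend on $y$. Varying $h_0$ then shows, again by completeness, that $\sum_a\pi_af(\omega^*,a)$ is constant. Now $\E[\psi^*\mid\omega^*,A]$ does not depend on $A$ and has mean zero. So $\E[f\psi^*]=0$, which proves the claim.

Choose $h\in\mathcal T$ with $\|\bar h-\psi^*\|_2\le\varepsilon$. Then $d:=\E[h\psi^*]=\E[\bar h\psi^*]$ satisfies $|d-V^\rho|\le\varepsilon\sqrt{V^\rho}$.

\paragraph{Step 2: the submodel.} Let $r_\beta=\E_{Q_\beta}[Y\mid W,A]$ and
\[
h_\beta(D)=h_0(u)-\E_{Q_\beta}h_0(u)+(Y-r_\beta)h_A(u).
\]
This function is bounded and has mean zero under $Q_\beta$. Its conditional mean given $(W,A)$ depends on $W$ only. Hence $Q_{\beta,t}\in\cP$, and it is a local model. We have $\E_{Q_\beta}|r_\beta-m(u_A)|\le C/\sqrt n$. With Proposition~\ref{prop:cav}(b), this shows that $h_\beta(D)-h(u,A,Y)\to0$ in probability.

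By \eqref{eq:unb}, $d_\beta=\E_{Q_\beta}[h_\beta\,\psi(D;0)]$, which converges in $\Pi$-probability to $\E[h\,\psi(D;0)]$. This limit equals $d$. To see this, note that $\psi^*+\tau^*-\psi(D;0)$ is a function of $(\omega^*,A)$ with mean zero given $(\omega^*,u^*)$, while $\E[h\mid\omega^*,u^*,A]$ depends on $u^*$ only and has mean zero.

\paragraph{Step 3: one subject.} Work under $\E_t$, with $N$ observations. Let $\xi_i$ be the centered leave-one-out terms for this larger sample, and let $s_i=h_\beta(D_i)/\{1+th_\beta(D_i)/\sqrt n\}$. We show that
\begin{equation}\label{eq:one}
\limsup_n\big\|\E_t[s_N-\xi_N\mid D_1,\dots,D_N]\big\|_{2}\le\varepsilon ,
\end{equation}
where the norm is taken under $\E_t$. Let $u,\omega,A,Y$ refer to subject $N$, and posterior quantities to $\cD=\cD_{-N}$. Let $\Lambda$ be the density of $(\beta,\cD)$ with respect to $\PP$. The likelihood ratio for $D_N$ tends to 1 in $L^2$, so
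\[
\E_t\big|\E_t[h(u,A,Y)\mid D_1,\dots,D_N]-\bar h(\omega,A,Y)\big|=\sum_{y=0}^1\E\big|\post{\Lambda G_y}\big|+o(1),
\]
where $G_y=L_y(u_A)\{h(u,A,y)-\bar h(\omega,A,y)\}$. By Lemma~\ref{lem:tr}(a), $\post{\Lambda G_y}-\post\Lambda\post{G_y}\to0$ in $L^1$. By Proposition~\ref{prop:cav}(a), $\post{G_y}\to0$ in probability, because its value under the Gaussian limit is exactly zero. So the displayed quantity vanishes.

Also, $s_N-h(u,A,Y)$ and $\xi_N-\psi^*(\omega,A,Y)$ tend to zero in probability. All these variables are bounded, and $\bar h-\psi^*$ is continuous in $\omega$. By Proposition~\ref{prop:cav}(b), the norm in \eqref{eq:one} converges to $\|\bar h-\psi^*\|_2\le\varepsilon$.

\paragraph{Step 4: symmetrization.} Let $\sigma^2=\E_t\Var(T\mid\beta)$. For $j\ge n$, let $T_j$ be the average of $T$ over all ordered $n$-tuples of distinct observations among $D_1,\dots,D_j$. Put $v_j=\E_t\Var(T_j\mid\beta)$.

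By the decomposition of Hoeffding (1948), $v_j=\sum_{r=1}^na_r\binom jr^{-1}$, with $a_r\ge0$ not depending on $j$. Thus $v_j$ is convex and nonincreasing in $j$, and $v_n\le\sigma^2$. Moreover, $T_N$ is the conditional expectation of $T_{N-1}$ given $\beta$ and the unordered sample of size $N$. Hence
\begin{equation}\label{eq:rev}
\E_t[(T_N-T_{N-1})^2]=v_{N-1}-v_N\le\sigma^2/(N-n).
\end{equation}
Put $\widetilde\Xi=n^{-1/2}\sum_{i\le N}\xi_i$. Both $s_i$ and $\xi_i$ have mean zero given $(\beta,\cD_{-i})$. In particular, $\E_t[Ts_i]=0$ for $i>n$. By exchangeability,
\begin{align*}
\E_t[T(H_t-\widetilde\Xi)]&=\frac1{\sqrt n}\E_t\Big[T_N\sum_{i\le N}(s_i-\xi_i)\Big]\\
&=\frac N{\sqrt n}\,\E_t[(T_N-T_{N-1})(s_N-\xi_N)].
\end{align*}
The difference $T_N-T_{N-1}$ is a function of the data alone. So \eqref{eq:one} and \eqref{eq:rev} give
\begin{equation}\label{eq:keyN}
\big|\E_t[T(H_t-\widetilde\Xi)]\big|\le\frac{N\sigma\{\varepsilon+o(1)\}}{\sqrt{n(N-n)}}\le\{2\sqrt\varepsilon+o(1)\}\,\sigma .
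\end{equation}

\paragraph{Step 5: back to $n$ subjects.} Apply \eqref{eq:keyN} to $T=\sqrt n\,\hat\tau$. By Lemma~\ref{lem:var}, $\sigma^2=\E_t[\Xi_t^2]\to V$ and $\E_t[\widetilde\Xi^2]\to\rho V^\rho$. Differentiating the identity $\E_{Q_{\beta,t}}\hat\tau=\tau(Q_{\beta,t})$ in $t$ gives $\E_t[TH_t]=\E_td_\beta\to d$. Also, $\E_t[T\widetilde\Xi]=\E_t[\Xi_t\widetilde\Xi]$. Therefore
\[
\limsup_n\E_t[(\Xi_t-\widetilde\Xi)^2]\le V+\rho V^\rho-2d+4\sqrt{\varepsilon V}.
\]
The right side tends to zero with $\varepsilon$. Since $\Xi_t-\widetilde\Xi$ has mean zero given $\beta$, for a general $T$ we have $|\E_t[T(\Xi_t-\widetilde\Xi)]|\le\sigma\|\Xi_t-\widetilde\Xi\|_2$. Combining this with \eqref{eq:keyN} and taking $\varepsilon$ small proves \eqref{eq:key} and $|d-V|\le\eta$. \qed

\subsection{Proof of Theorem~\ref{thm:lower}}\label{app:lower}

We use the van Trees argument (Gill and Levit, 1995). Suppose that the claim fails for some $\eta_0>0$ along a subsequence. Apply Proposition~\ref{prop:key} with a small $\eta$. Let $\lambda(t)$ be a $C^1$ density with compact support and Fisher information at most $\eta$. Put $U_t=\sqrt n\{T_n-\tau(Q_{\beta,t})\}$.

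Let $B$ be the set of $\beta$ such that $\E_{Q_{\beta,t}}[U_t^2]\le V-\eta_0$ for all $t$ in the support of $\lambda$. For large $n$, these laws belong to $\mathcal N(Q_\beta,L_n)$. So $B$ contains the set in the theorem, and $\liminf\Pi(B)>0$.

We have $\frac{d}{dt}\E_tU_t=\E_t[U_tH_t]-\E_0d_\beta$. Integration by parts gives
\[
\int\E_t[U_t(H_t+\lambda'/\lambda)]\,\lambda\,dt=\E_0d_\beta\ge V-\eta-o(1).
\]
By \eqref{eq:key} with $T=\sqrt n\,T_n$, replacing $H_t$ by $\Xi_t$ changes the left side by at most $\eta\sqrt V+o(1)$. Since $\E_t\Xi_t=0$ and $\E_t[\Xi_t^2]\to V$, the Cauchy--Schwarz inequality yields
\[
V-\eta-\eta\sqrt V\le\sqrt{(V-\eta_0)(V+\eta)} .
\]
This is false for small $\eta$. \qed

\subsection{Proof of Theorem~\ref{thm:attain}}\label{app:attain}

Lemma~\ref{lem:var} gives the claims about the variance and $\hat V$. It remains to show that $\Xi_0$ converges in law to $N(0,V)$ under $\E_0$, for every choice of $B$.

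\paragraph{Step 1.} Let $G=g(D_1,\dots,D_n,\sqrt n\,\tau(Q_\beta))$, where $|g|\le1$ and $g$ is Lipschitz in its last argument, uniformly in $n$. We claim that
\begin{equation}\label{eq:keyG}
\limsup_n\big|\E_t[G(H_t-\Xi_t)]\big|\le\eta .
\end{equation}
The map $\beta\mapsto\tau(P_\beta)$ is $C$-Lipschitz, and $|\tau(Q_\beta)-\tau(P_\beta)|\le C/\sqrt n$. By \eqref{eq:poin}, $\sqrt n\,\tau(Q_\beta)$ is tight after centering. Given $\delta>0$, split $B$ into a bounded number of cells on which it varies by at most $\delta$, and a remainder of mass at most $\delta+o(1)$. Along a subsequence, cells of vanishing mass may be moved to the remainder. On each cell, freeze the last argument of $g$ and apply \eqref{eq:key}. Since $\E_t[(H_t-\Xi_t)^2]$ is bounded, the total error is $O(\sqrt\delta)$. Letting $\delta\to0$ proves \eqref{eq:keyG}.

\paragraph{Step 2.} Fix $t_1\in\R$ and a Lipschitz function $\phi:\R\to[0,1]$ with compact support. Put
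\[
G_t=G\,\phi(\Xi_0)\exp\{(t_1-t)\Xi_0-(t_1^2-t^2)V/2\}.
\]
Since $\Xi_0=\Xi_t+td_\beta$,
\[
\frac d{dt}\E_t[G_t]=\E_t[G_t(H_t-\Xi_t)]+t\,\E_t[G_t(V-d_\beta)].
\]
For $t$ between $0$ and $t_1$, $G_t$ is a bounded multiple of a function of the type in Step 1. Integrating over $t$,
\begin{equation}\label{eq:lan}
\limsup_n\Big|\E_{t_1}[G\phi(\Xi_0)]-\E_0\big[G\phi(\Xi_0)e^{t_1\Xi_0-t_1^2V/2}\big]\Big|\le C(\phi,t_1)\,\eta .
\end{equation}
The constant does not depend on $\eta$ or on the direction $h$.

\paragraph{Step 3.} Let $\nu$ be a subsequential limit of the law of $\Xi_0$ under $\E_0$. It does not depend on $h$. Take $G=1$, and $\phi=1$ on $[-M,M]$. For $\eta\le1$, Lemma~\ref{lem:var} gives $\limsup\E_{t_1}[\Xi_0^2]\le V+t_1^2(V+1)^2$. So $\E_{t_1}\phi(\Xi_0)\ge1-C(t_1)/M^2$ for large $n$. In \eqref{eq:lan}, let $\eta\to0$ and then $M\to\infty$. We obtain
\[
\int e^{t_1x-t_1^2V/2}\,\nu(dx)=1\qquad\text{for every }t_1 .
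\]
Hence $\nu=N(0,V)$. \qed

\subsection{Proof of Theorem~\ref{thm:unique}}\label{app:unique}

(a) Let $U=\sqrt n\{T_n-\tau(Q_\beta)\}$. We have $U^2=2U\Xi_0-\Xi_0^2+(U-\Xi_0)^2$. So it suffices to show that $\E_0[U\Xi_0]\to V$ for all sets $B$ on which $\E_{Q_\beta}[U^2]$ is bounded by a constant $M$.

For fixed $|t|\le1$, the likelihood ratio $\prod_i\{1+th_\beta(D_i)/\sqrt n\}$ differs from $1+tH_0$ by at most $C_ht^2$ in $L^2(Q_\beta)$. Hence, on $B$,
\[
\E_{Q_{\beta,t}}U-\E_{Q_\beta}U=t\,\E_{Q_\beta}[UH_0]+O(t^2).
\]
The left side is bounded on $B$. By hypothesis, it equals $td_\beta+o_\Pi(1)$. Averaging over $B$, and letting $n\to\infty$ and then $t\to0$, gives $\E_0[UH_0]-\E_0d_\beta\to0$. By \eqref{eq:key}, $\limsup|\E_0[U\Xi_0]-V|\le\eta(1+\sqrt M)$. Since $\eta$ is arbitrary, (a) follows.

(b) Fix $\delta>0$ and put $t_1=-(x+2\delta)/V$. Let $G=g(\sqrt n\{T_n-\tau(Q_\beta)\})$, where $g$ is Lipschitz and $\one\{y>-x\}\le g(y)\le\one\{y>-x-\delta\}$.

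For small $\eta$, we have $t_1d_\beta<-x-\delta$ with probability tending to one. On that event, $G>0$ implies $T_n>\tau(Q_{\beta,t_1})$. So $\limsup\E_{t_1}G\le\Phi(-z)$. Let $(G^*,\Xi^*)$ be a subsequential limit of $(G,\Xi_0)$ under $\E_0$. Then $\Xi^*\sim N(0,V)$. Letting $\eta\to0$ and $\phi\uparrow1$ in \eqref{eq:lan} gives
\[
\E\big[G^*e^{t_1\Xi^*-t_1^2V/2}\big]\le\Phi(-z).
\]
By the Neyman--Pearson lemma, $\E G^*\le\Phi(|t_1|\sqrt V-z)$. Let $\delta\to0$ and recall that $B$ is arbitrary. Equality for the Wald bound follows from Theorem~\ref{thm:attain}. \qed

\subsection{Proof of Theorem~\ref{thm:adapt}}\label{app:adapt}

Unbiasedness follows from \eqref{eq:unb}. We compare the two predictors by the standard redundancy argument (e.g., Yang and Barron, 1999).

The Kullback--Leibler divergence between Bernoulli laws with logits $u$ and $u'$ is at most $(u-u')^2/8$. By convexity, the divergence between the marginal laws of the sample under $(\theta,1)$ and $(\theta',\lambda')$ is at most $Cn(|\theta-\theta'|^2+|1-\lambda'|^2)$. Restricting the hyperprior to a ball of radius $n^{-1/2}$ bounds the divergence from $\PP$ to the hierarchical marginal by $C\log n$. Let $f^{(j)}$ and $\hat m^{(j)}$ be the two predictors based on $j$ observations. The chain rule and Pinsker's inequality give
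\begin{equation}\label{eq:red}
\sum_{j=0}^{n-1}\delta_j\le C\log n,\qquad \delta_j=\sum_a\E\big[\{f_a^{(j)}(W)-\hat m_a^{(j)}(W)\}^2\big].
\end{equation}

Let $U_j(f)$ be the average of $\psi(D_i;f(\cdot\,;\cD))$ over all subsets $\cD$ of size $j$ and all subjects $i$ outside $\cD$. Since $\psi$ is affine in $f$, $\hat\tau_{\rm ad}$ is the average of $U_j(f)$ over the $\ell$ values of $j$. Given $\beta$ and one subset, the $n-j$ differences $\psi(D_i;f)-\psi(D_i;\hat m)$ are i.i.d.\ with mean zero. Jensen's inequality therefore gives
\[
n\,\E[\{U_j(f)-U_j(\hat m)\}^2]\le Cn\delta_j/\ell .
\]
By \eqref{eq:red}, the average of these bounds over $j$ is at most $Cn\log n/\ell^2\to0$.

Next, $U_j(\hat m)$ is an average of copies of $\hat\tau$ computed on $j+1$ subjects, and $j/n\to1$. Lemma~\ref{lem:var} and Jensen's inequality now yield $\limsup\E[n\Var_{P_\beta}(\hat\tau_{\rm ad})]\le V$. By Theorem~\ref{thm:unique}(a), this forces
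\[
n\Var_{P_\beta}(\hat\tau_{\rm ad})=V+o_\Pi(1),\qquad n\,\E_{P_\beta}[(\hat\tau_{\rm ad}-\hat\tau)^2]=o_\Pi(1).
\]
Finally, $\hat m_a^{(j)}(W)$ is a martingale in $j$. By Lemma~\ref{lem:tr}(b), $\E[(\hat m_a^{(j)}-\hat m_a^{(n-1)})^2]\le C\ell/n$ for the relevant $j$. With \eqref{eq:red}, the predictions in $\hat V_{\rm ad}$ and $\hat V$ agree in mean square asymptotically. So $\hat V_{\rm ad}-\hat V\to0$ in $\PP$-probability. Convergence in probability carries over to every local model. \qed

\subsection{Proof of Corollary~\ref{cor}}\label{app:cor}

(a) Here $\Sigma_{ab}=(\gamma^2n/p)I_p$, so \eqref{eq:fp} reduces to the stated equation. Its uniqueness also shows that $S^{(n)}$ converges. For the risk difference, \eqref{eq:gap} equals $\pi_1\pi_2\E[(e_1/\pi_1+e_2/\pi_2)^2]$, and \eqref{eq:gain} equals $\pi_1\pi_2\Var(\bar m_1/\pi_1+\bar m_2/\pi_2)$. Both are positive, because $0<s<\gamma^2$ and $m$ is strictly increasing.

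(b) Let $b=\gamma\sqrt{n/p}\,\beta$, $b^\circ=\gamma b/|b|$ and $B=\{|b-b^\circ|\le n^{-1/2}\}$. Then $\liminf\Pi(B)>0$. We have $|\log(dP^{b^\circ}/dP^b)|\le|W^\top(b-b^\circ)|$, and $W^\top(b-b^\circ)$ is centered Gaussian with variance at most $1/n$ on $B$. Hence any measurable choice of $Q_\beta\in\mathcal N(P^{b^\circ},L)$ on $B$, with $Q_\beta=P_\beta$ elsewhere, is a local model.

Take $Q_\beta=P^{b^\circ}$ on $B$. Theorem~\ref{thm:lower} gives the lower bound for every sequence $L_n\to\infty$, and hence in the iterated limit.

For the upper bound, take any $b_n$ with $|b_n|=\gamma$ and any $P_n\in\mathcal N(P^{b_n},L)$. For $\beta\in B$, obtain $Q_\beta$ from $P_n$ by applying to $W$ a measurably chosen orthogonal map that sends $b_n$ to $b^\circ$. The estimator $\hat\tau$ is invariant under such maps. So its risk at every such $Q_\beta$ equals its risk at $P_n$. By Theorem~\ref{thm:attain}, $n$ times this risk tends to $V$.

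(c) The scalars $u_a^*-\alpha_a$ and $\omega_a^*-\alpha_a$ do not depend on $a$. They are jointly Gaussian with squared correlation $1-s/\gamma^2$. Expanding in Hermite polynomials gives $\Var(\E[g(u^*)\mid\omega^*])\le(1-s/\gamma^2)\Var\{g(u^*)\}$ for every bounded $g$. Apply this to each term of \eqref{eq:gain}, noting that the same formula with $m(u_a^*)$ in place of $\bar m_a(\omega_a^*)$ gives $V_{\rm un}-V_{\rm cl}$. By (a), $1-s/\gamma^2=x/(1+x)$ with $x=\gamma^2\kappa^{-1}\sum_a\pi_a\cI_a(s)$. Finally, $\cI_a(s)\le\E[m(u_a^*)\{1-m(u_a^*)\}]\le\mu_a(1-\mu_a)$ by Lemma~\ref{lem:I}. \qed

\section{Auxiliary Technical Results}\label{app:aux}

Assumption~\ref{as:X}, applied with a rank-one $M$ and with $M=I$, gives
\begin{equation}\label{eq:mom}
\E[(X_a^\top v)^4]\le C|v|^4,\qquad \E|X|^4\le Cn^2 .
\end{equation}
The logistic log-likelihood is concave. By Brascamp and Lieb (1976), a density proportional to $\exp(-n|\beta|^2/2)$ times a log-concave function satisfies the Poincar\'e inequality
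\begin{equation}\label{eq:poin}
\Var(f)\le n^{-1}\E|\nabla f|^2 .
\end{equation}
This applies to the prior and to the posterior of every data set. In particular, $\Omega\preceq I/n$ and $\post{|w|^2}\le K$.

\subsection{Decorrelation and stability}

\begin{lemma}\label{lem:tr}
Fix any data set $\cD$, and let $\|\cdot\|_4$ be the $L^4$ norm over a new $W\sim F$.
\begin{enumerate}
\item[(a)] Let $\Lambda(\beta)$ not depend on $W$, and let $G(W,u)$ be $1$-Lipschitz in $u$. Then
\[
\|\Cov_\cD\{G(W,u),\Lambda\}\|_4\le C\{\Var_\cD(\Lambda)/n\}^{1/2}.
\]
\item[(b)] Adding an observation with design vector $x$ changes $\hat\beta$ by at most $|x|/n$. It changes $\hat m_a(W)$ by at most $C|x|/n$ in $\|\cdot\|_4$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\nu$ be a signed measure of total mass zero such that $|\int f\,d\nu|\le\delta$ for all $1$-Lipschitz $f$. By Kantorovich--Rubinstein duality, its positive and negative parts have a coupling $\varpi$ with $\int|\beta-\beta'|\,d\varpi\le\delta$. This coupling does not depend on $W$. Minkowski's inequality and \eqref{eq:mom} give
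\[
\Big\|\int G(W,u)\,d\nu\Big\|_4\le\int\sum_a\|X_a^\top(\beta-\beta')\|_4\,d\varpi\le C\delta .
\]
For (a), let $\nu$ have density $\Lambda-\post\Lambda$ with respect to the posterior. By \eqref{eq:poin}, we may take $\delta=\{\Var_\cD(\Lambda)/n\}^{1/2}$. Complex functions are handled through their real and imaginary parts.

For (b), let $l$ be the log-likelihood of the new observation. It is concave and $|x|$-Lipschitz. Tilt the posterior by $e^{tl}$ for $t\in[0,1]$. The derivative in $t$ of the mean of a $1$-Lipschitz $f$ is its covariance with $l$, which is at most $|x|/n$ in absolute value by \eqref{eq:poin}. So the difference of the two posteriors has $\delta=|x|/n$.
\end{proof}

\subsection{Approximate Gaussian integration by parts}

\begin{lemma}\label{lem:stein}
Fix any data set. Let $x,x'\in\R^p$ be images of a new $X$ under matrices of bounded operator norm, and let $J=\E[x'x^\top]$. Let $G:\R\to\mathbb C$, which may depend on $W$, have uniformly bounded first and second derivatives. Then
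\[
\E_W\big|\post{(x'^\top w)\,G(x^\top\beta)}-\tr(J\Omega)\post{G'(x^\top\beta)}\big|\le C/\sqrt n .
\]
\end{lemma}

\begin{proof}
We use the Stein kernel of Courtade et al.\ (2019). For a smooth vector field $f$, \eqref{eq:poin} gives $|\post{w^\top f}|\le(K/n)^{1/2}\post{\|\nabla f\|_F^2}^{1/2}$. By the Riesz representation theorem, there is a matrix-valued function $M(\beta)$, not depending on $W$, with
\[
\post{w^\top f}=\Big\langle\sum_{i,j}M_{ij}\,\partial_jf_i\Big\rangle,\qquad \post{\|M\|_F^2}\le K/n .
\]
Taking $f=x'G$ gives $\post{(x'^\top w)G}=\post{(x'^\top Mx)G'}$. By Assumption~\ref{as:X}, we may replace $x'^\top Mx$ by its mean $\tr(M^\top J)$, with error $O(n^{-1/2})$ in $L^1(F)$. Taking $f=JwG'$ gives
\[
\post{\tr(M^\top J)\,G'}=\post{(w^\top Jw)\,G'}-\post{\{(Jw)^\top Mx\}\,G''}.
\]
The last term has $L^1(F)$ norm at most $C\post{|w|\,\|M\|_F}\le C/\sqrt n$. Finally, $w^\top Jw$ has posterior mean $\tr(J\Omega)$ and, by \eqref{eq:poin}, posterior variance at most $C/n$.
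\end{proof}

\subsection{Concentration of the posterior variance}

\begin{lemma}\label{lem:conc}
Let $J$ be symmetric with bounded operator norm, and let the sample size $N$ be $O(n)$. Then $\Var_\PP\{\tr(J\Omega)\}\to0$.
\end{lemma}

\begin{proof}
Write $\tr(J\Omega)=\post{\beta^\top J\beta}-q$, with $q=\hat\beta^\top J\hat\beta$. The first term has variance at most $\Var_\Pi(\beta^\top J\beta)\le C/n$.

Add one observation $(Y,A,W)$, with design vector $x$, to a data set drawn from $\PP$. Let $\Delta$ be the change in $\hat\beta$. Then $q$ changes by $2\hat\beta^\top J\Delta+\Delta^\top J\Delta$. The second term has mean square at most $C/n^2$, by Lemma~\ref{lem:tr}(b) and \eqref{eq:mom}. For the first, put $\hat L=\post{L_Y(u_A)}$, so that
\[
\hat\beta^\top J\Delta=\Cov_\cD\{\hat\beta^\top J\beta,\,L_Y(u_A)\}/\hat L .
\]
We have $\Var_\cD(\hat\beta^\top J\beta)\le C|\hat\beta|^2/n$ and $\E|\hat\beta|^2\le K$. By Lemma~\ref{lem:tr}(a), the event $\{\hat L\ge\eta\}$ contributes at most $C/(n\eta)^2$ to the mean square. Its complement has probability at most $2\eta$ given $(\cD,W,A)$, and $|\hat\beta^\top J\Delta|\le C|\hat\beta||x|/n$. So the complement contributes at most $C\eta/n$.

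Since $\eta$ is arbitrary, the change in $q$ has mean square $o(1/n)$. The Efron--Stein inequality, applied given $\beta$, yields $\E\Var(q\mid\beta)\to0$.

It remains to treat $g(\beta)=\E[q\mid\beta]$. The bound $|\hat\beta|\le\sum_i|x_i|/n$ allows differentiation under the expectation. So $\nabla g$ is the covariance, given $\beta$, of $q$ with the score of the $N$ observations. That score has covariance matrix at most $(NK/4)I$. Hence $|\nabla g|^2\le(NK/4)\Var(q\mid\beta)$, and \eqref{eq:poin} gives $\Var_\Pi(g)\le C\,\E\Var(q\mid\beta)\to0$.
\end{proof}

\subsection{Monotonicity of the information}

\begin{lemma}\label{lem:I}
On $(0,\Gamma_{aa}]$, $\cI_a(s)$ is nonincreasing and $s\,\cI_a(s)$ is nondecreasing. Moreover, $\cI_a(0+)=\E[m(u_a^*)\{1-m(u_a^*)\}]\le1/4$.
\end{lemma}

\begin{proof}
Let $p_y(x;s)=\E L_y(x+\sqrt s\,\zeta)$, which solves $\partial_sp_y=\frac12\partial_x^2p_y$. Put $\kappa_y=-\partial_x^2\log p_y$ and $\mathcal J=\sum_y(\partial_xp_y)^2/p_y$. Direct differentiation gives
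\[
\mathcal J=\sum_yp_y\kappa_y,\qquad \big(\tfrac12\partial_x^2-\partial_s\big)\mathcal J=\sum_yp_y\kappa_y^2 .
\]
These functions are bounded, because each derivative of $L_y$ is at most a constant multiple of $L_y$ in absolute value. Now $\cI_a(s)=\E\,\mathcal J(\alpha_a^*+\sqrt{\Gamma_{aa}-s}\,\zeta;s)$. This gives the value at $0+$, and $\cI_a'(s)=-\E\sum_yp_y\kappa_y^2$.

Convolution preserves log-concavity, so $\kappa_y\ge0$. The function $e^{x^2/(2s)}p_y(x;s)$ is a Laplace transform and hence log-convex in $x$, so $\kappa_y\le1/s$. Therefore $0\le-\cI_a'(s)\le\cI_a(s)/s$.
\end{proof}

\end{document}
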